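# A direct proof of the Billig–Neeb theorem on the cohomology of vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig and Neeb computed the spaces $H^2_c(\mathcal V_M,\Omega^p_M/d\Omega^{p-1}_M)$ for the Lie algebra $\mathcal V_M$ of vector fields on a compact parallelizable manifold, using theorems of Tsujishita and Haefliger. We give a short proof which needs neither theorem. An explicit coboundary turns every continuous form-valued 2-cocycle into a bidifferential operator when $\dim M\ge2$, and what remains is a count of tensor contractions. The method also settles the case of compact manifolds which are not parallelizable.

*Keywords:* Lie algebra of vector fields, Gelfand–Fuks cohomology, local cochain, Virasoro cocycle.

&nbsp;

The loop algebra of a simple Lie algebra $\mathfrak k$ and the Lie algebra of vector fields on the circle both have one-dimensional central extensions, the affine algebra and the Virasoro algebra. If the circle is replaced by a compact manifold $M$, the universal central extension of $C^\infty(M,\mathfrak k)$ is by 1-forms modulo exact forms (cf. [Ka84]), and vector fields act on this centre. Writing $\overline\Omega^p_M:=\Omega^p_M/d\Omega^{p-1}_M$, the analogues of the Virasoro cocycle are therefore the classes in $H^2_c(\mathcal V_M,\overline\Omega^1_M)$. For tori, two such classes first appeared in representation theory ([EM94], [L99]).

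Billig and Neeb [BN08] proved that, for $M$ compact, connected, parallelizable and of dimension $N\ge2$,

$$
H^2_c(\mathcal V_M,\overline\Omega^p_M)\cong
\begin{cases}
H^2_{\rm dR}(M)\oplus H^1_{\rm dR}(M)&\text{for } p=0,\\
H^3_{\rm dR}(M)\oplus\mathbb R^2&\text{for } p=1,\\
H^{p+2}_{\rm dR}(M)&\text{for } p\ge2,
\end{cases}
$$

with explicit cocycles. To our knowledge, theirs is the only proof so far. It rests on Tsujishita's description of the cohomology with values in forms [Tsu81], Haefliger's model for the cohomology with trivial coefficients [Hae76], and the Gelfand–Fuks calculations for formal vector fields. A computation on higher frame bundles is then needed to identify the generators.

We prove the whole statement, with the same cocycles, in Theorem IV.3, and treat the circle in Proposition IV.4. No result of Gelfand–Fuks theory is assumed. Beyond basic de Rham theory and functional analysis, we use only the classical invariant theory of $\mathrm{GL}_N$ and the structure of distributions supported on a diagonal. Both are stated where they are needed.

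The main step is Theorem II.3. Away from the support of one of its arguments, a form-valued 2-cocycle has a canonical primitive. We extend this primitive across the support by one integral along the Euler field, as in the Poincaré Lemma. After subtracting its coboundary, the cocycle is a bidifferential operator and can be studied chart by chart.

The other steps adapt known ideas, and we include their proofs.

- Lemma I.1 is the low-degree part of an argument of Gelfand and Fuks ([GF70], [Fu86]).
- Lemma I.2 is a smooth form of a decomposition obtained for algebraic varieties by Billig and Dykes [BD24]. The cohomology of local cochains on a manifold was studied by de Wilde and Lecomte [dWL83]. In both papers the cochains are differential operators by definition.
- Proposition II.2 is a known result (cf. [Fu86]). We prove it by the method used for other Lie algebras of vector fields in [JV15], [JRV24] and [FHJV26]. For the use of commutators to prove locality of 1-cocycles, see also [LO99].
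- Proposition IV.1 is the exact sequence argument of [BN08], carried out on cochains.

Parallelizability is used only to write down one cocycle. In Appendix A, which is not needed for the main theorem, we remove this assumption. This answers Problem 1 of [BN08] for compact manifolds.

### Notation and conventions

Throughout, $M$ is a compact connected manifold of dimension $N$, $\mathcal F_M:=C^\infty(M,\mathbb R)$ and $H^k_M:=H^k_{\rm dR}(M,\mathbb R)$. For $W\subseteq M$ open, $\mathcal V_c(W)$ consists of the vector fields with compact support in $W$. Thus $I_x:=\mathcal V_c(M\setminus\{x\})$ is the ideal of fields vanishing near $x$. In a chart, $J_X:=(\partial_jX^i)$ is the Jacobian of $X$. We fix finitely many charts onto $\mathbb R^N$ whose open unit balls $U_i$ cover $M$, and a partition of unity $(\rho_i)$ subordinate to $(U_i)$.

The Chevalley–Eilenberg differential is denoted by $\delta$, so that $(\delta\omega)(X)=\mathcal L_X\omega$ and

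$$(\delta b)(X,Y)=\mathcal L_Xb(Y)-\mathcal L_Yb(X)-b([X,Y]).$$

It commutes with $c\mapsto d\circ c$. A cochain is *local* if it is a multidifferential operator of finite order. Local cochains can be restricted to open subsets. We write $H_c$ and $H_{\rm loc}$ for the cohomology of continuous and of local cochains.

A continuous $\Omega^p_M$-valued cochain $c$ is local as soon as $c(X,\dots)_x=0$ for all $x\in M$ and $X\in I_x$. Indeed, continuity bounds the sup norm of $c(X_1,\dots,X_q)$ by a multiple of $\prod_i\|X_i\|_{C^r}$ for some $r$, and a field whose $r$-jet vanishes at $x$ is a $C^r$-limit of elements of $I_x$.

## I. Local cochains in a chart

In this section we reduce the local cohomology of a chart to linear algebra.

Let $V:=\mathbb R^N$, and let $L_0\supseteq\mathfrak{gl}(V)$ be the Lie algebra of formal vector fields on $V$ vanishing at $0$. It acts through its linear part, by the Lie derivative at $0$, on every $\mathrm{GL}(V)$-submodule $A\subseteq(V^*)^{\otimes m}$. Cochains of $L_0$ are required to depend on finitely many Taylor coefficients.

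We use two classical facts ([We39]; [KMS93, §24]). Tensor representations of $\mathfrak{gl}(V)$ are completely reducible. Every equivariant map $(V^*)^{\otimes n}\otimes V^{\otimes q}\to(V^*)^{\otimes m}$ is a linear combination of *contractions*, which pair each upper index with a lower one and permute the remaining, *free*, lower indices.

**Lemma I.1.**

(a) *If the tensors in $A$ are alternating in $p$ given indices, then $H^q(L_0,A)=0$ for $q<p$.*

(b) *$H^1(L_0,\mathbb R)$ is spanned by $X\mapsto(\operatorname{div}X)(0)$, and $H^2(L_0,\mathbb R)=0$.*

(c) *$\dim H^2(L_0,\Lambda^2V^*)\le2$.*

**Proof.** The subalgebra $\mathfrak{gl}(V)$ acts completely reducibly on cochains and trivially on cohomology, so every class has an invariant representative. An invariant $q$-cochain is a linear combination of contractions of $q$ tensors $\partial_{j_1}\cdots\partial_{j_k}X^i(0)$, $k\geq 1$, one for each argument $X$.

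(a) For $q<p$, two of the $p$ alternating indices come from the same argument. Since partial derivatives commute, alternation annihilates the contraction.

(b) There are no free indices, so each argument is differentiated exactly once. For $q=1$ this leaves $\operatorname{Tr}J_X$. For $q=2$ it leaves $\operatorname{Tr}J_X\operatorname{Tr}J_Y$ and $\operatorname{Tr}(J_XJ_Y)$, which are symmetric in $X,Y$.

(c) We may assume $N\ge2$. As in (a), each argument carries exactly one free index. Each of the two upper indices is paired with a derivative of either $X$ or $Y$. This gives four contractions, evaluated at $0$ and summed over $i,j$:

$$d\partial_iX^i\wedge d\partial_jY^j,\qquad d\partial_jX^i\wedge d\partial_iY^j,\qquad d\partial_i\partial_jX^i\wedge dY^j,\qquad dX^i\wedge d\partial_i\partial_jY^j .$$

Their skew-symmetric combinations are spanned by the first two and the sum $\gamma$ of the last two. It therefore suffices to see that $\gamma$ is not a cocycle. Take $X=x_1^2\partial_2$, $Y=x_2^2\partial_2$ and $Z=x_2\partial_1$. Quadratic fields act trivially and $\gamma$ vanishes on pairs of them, so

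$$\delta\gamma(X,Y,Z)=-\gamma([X,Y],Z)=-\gamma(2x_1^2x_2\partial_2,\,x_2\partial_1)=-4\,dx_1\wedge dx_2\ne0.\qquad\blacksquare$$

Let $U\subseteq V$ be open, and let $\mathcal E$ be either $C^\infty(U)$ or the space $\mathcal D'(U)$ of distributions. Then $\mathcal V_U$ acts on the tensor fields $\mathcal E\otimes A$ by the Lie derivative. We write $\Omega^\bullet_{\mathcal E}$ for the de Rham complex of $U$ with coefficients in $\mathcal E$.

**Lemma I.2.** *There is an isomorphism of complexes $\Omega^\bullet_{\mathcal E}\otimes C^\bullet(L_0,A)\cong C^\bullet_{\rm loc}(\mathcal V_U,\mathcal E\otimes A)$. Hence*

$$H^\bullet_{\rm loc}(\mathcal V_U,\mathcal E\otimes A)\cong H^\bullet(\Omega_{\mathcal E})\otimes H^\bullet(L_0,A).$$

**Proof.** For $X\in\mathcal V_U$ and $x\in U$, let $\hat X(x)\in L_0$ be the Taylor series of $y\mapsto X(x+y)-X(x)$. For $\varphi\in C^q(L_0,A)$ put $\hat\varphi(X_1,\dots,X_q):=\varphi(\hat X_1,\dots,\hat X_q)$. Regard $\alpha\in\Omega^\bullet_{\mathcal E}$ as an $\mathcal E$-valued cochain. The map $\alpha\otimes\varphi\mapsto\alpha\wedge\hat\varphi$ is bijective, because the jet of $X$ at $x$ is the pair $(X(x),\hat X(x))\in V\oplus L_0$.

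Splitting each field into its value at $x$ and the remainder gives

$$\mathcal L_Xs=X.s+\hat X\cdot s,\qquad \widehat{[X,Y]}=X.\hat Y-Y.\hat X+[\hat X,\hat Y],$$

where $s$ is a tensor field and $X.$ denotes differentiation of coefficients along $X$. In $\delta\hat\varphi$, the terms containing some $X_i.\hat X_j$ cancel, so $\delta\hat\varphi=\widehat{\delta\varphi}$. Since $\delta\alpha=d\alpha$, the Leibniz rule shows that our map is a morphism of complexes. ∎

## II. From continuous cocycles to local cocycles

We now show that, for $N\ge2$, local cochains compute the continuous cohomology with values in forms up to degree two.

**Lemma II.1.**

(a) *Let $K\subseteq W\subseteq M$, with $K$ compact and $W$ open. There are finitely many $Y_k\in\mathcal V_c(W)$ and $\mathcal F_M$-linear maps $P_k\colon\mathcal V_M\to\mathcal V_M$ such that $X=\sum_k[Y_k,P_kX]$ whenever $\operatorname{supp}X\subseteq K$. In particular, $\mathcal V_c(W)$ is perfect.*

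(b) *If $b\in C^1_c(\mathcal V_M,\Omega^p_M)$ and $\delta b$ is local, then $b$ is local.*

**Proof.** (a) By a partition of unity, we may assume that $W$ lies in a chart. Choose $\chi\in C_c^\infty(W)$ equal to $1$ near $K$. For each component $f\partial_j$ of $X$ we have

$$2f\partial_j=[\chi\partial_j,\,x_jf\partial_j]-[\chi x_j\partial_j,\,f\partial_j].$$

(b) For $Y,Z\in I_x$ we have $b([Y,Z])_x=-\delta b(Y,Z)_x=0$, and these brackets span $I_x$. ∎

**Proposition II.2.** *Let $N\ge2$ and let $W\subseteq M$ be open. Every continuous real-valued 2-cocycle $c$ on $\mathcal V_c(W)$ has the form $c(X,Y)=-\beta([X,Y])$ for a continuous linear functional $\beta$.*

**Proof.** If $X$ and $Y$ have disjoint supports, write $X$ as a sum of brackets of fields supported away from $\operatorname{supp}Y$. The cocycle identity then gives $c(X,Y)=0$. So the Schwartz kernel of $D\colon X\mapsto c(X,\cdot)$ is supported on the diagonal. A continuous operator $C_c^\infty\to\mathcal D'$ with this property is a locally finite sum $\sum a_\alpha\partial^\alpha$ with $a_\alpha\in\mathcal D'$ ([Hö90, Thm. 5.2.3]).

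Let $U$ be a ball which is relatively compact in a chart of $W$. The dual of $\mathcal V_c(U)$ is $\mathcal D'(U)\otimes A$ with $A=V^*\otimes\Lambda^NV^*$, and the Lie derivative on it is $(\mathcal L_X\beta)(Y)=-\beta([X,Y])$. The cocycle identity for $c$ says that $D$ is a local 1-cocycle with values in this module.

Since $N\ge2$, Lemmas I.1(a) and I.2 show that $H^0_{\rm loc}$ and $H^1_{\rm loc}$ with these coefficients vanish on every open subset of a chart. Hence $D=\delta\beta_U$ on $U$, and the $\beta_U$ agree on overlaps. They define $\beta$. ∎

Now let $c\in Z^2_c(\mathcal V_M,\Omega^p_M)$. For each $x\in M$, the map $(X,Y)\mapsto c(X,Y)_x$ is a cocycle on $I_x$ with trivial coefficients. For $N\ge2$, Proposition II.2 thus provides linear maps $\beta_x\colon I_x\to\Lambda^pT_x^*M$ with

$$c(X,Y)_x=-\beta_x([X,Y])\qquad\text{for }x\in M,\ X,Y\in I_x.\tag{2.1}$$

**Theorem II.3.** *In any dimension, a cocycle $c\in Z^2_c(\mathcal V_M,\Omega^p_M)$ which satisfies (2.1) for some linear maps $\beta_x$ is cohomologous to a local cocycle.*

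**Proof.** For $Z\in\mathcal V_M$, define a $p$-form $\beta(Z)$ outside $\operatorname{supp}Z$ by $\beta(Z)_x:=\beta_x(Z)$. In the notation of Lemma II.1(a),

$$\beta_x(Z)=-\sum_kc(Y_k,P_kZ)_x\qquad\text{for }\operatorname{supp}Z\subseteq K,\ x\notin W,\tag{2.2}$$

so $\beta(Z)$ is smooth. We claim that

$$c(Y,Z)_x=(\mathcal L_Y\beta(Z))_x-\beta_x([Y,Z])\qquad\text{for }Y\in\mathcal V_M,\ Z\in I_x.\tag{2.3}$$

It suffices to take $Z=[Z_1,Z_2]$ with $Z_1,Z_2\in I_x$. At $x$, the cocycle identity reads

$$c(Y,Z)=-\mathcal L_Y\big(c(Z_1,Z_2)\big)+c([Y,Z_1],Z_2)+c(Z_1,[Y,Z_2]),$$

and (2.3) follows from (2.1) and the Jacobi identity.

It is now enough to find a continuous linear map $b\colon\mathcal V_M\to\Omega^p_M$ with

$$b(X)_x=\beta_x(X)\qquad\text{for }X\in I_x.\tag{2.4}$$

For then (2.3) gives $(c-\delta b)(Y,Z)_x=0$ for $Z\in I_x$, so that $c-\delta b$ is local. Moreover, it suffices to construct such a map $b_i$ with values in the forms on $U_i$, and to put $b:=\sum_i\rho_ib_i$.

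So let $U=U_i$ be the unit ball of a chart $\mathbb R^N$, and let $\chi\in C_c^\infty(\mathbb R^N)$ equal $1$ on $2U$. For $x\in U$, let $T_xX$ be the Taylor polynomial of $X$ at $x$ of degree $p+1$. Define vector fields on $M$ by

$$E_x(y):=\chi(y)\sum_j(y_j-x_j)\partial_j,\qquad S_xX(y):=\chi(y)\int_0^1(X-T_xX)\big(x+t(y-x)\big)\,\frac{dt}{t^{p+2}} .$$

By Taylor's formula, $(X-T_xX)(x+w)=\sum_{|\alpha|=p+2}w^\alpha r_\alpha(x,w)$, with smooth $r_\alpha$ depending continuously on $X$. The powers of $t$ therefore cancel, and $S_xX(y)$ is smooth in $(x,y)$ and depends continuously on $X$ in the $C^\infty$-topology.

On $2U$, integration by parts in $t$ gives $E_x.S_xX=X-T_xX+(p+1)S_xX$, while $[E_x,S_xX]=E_x.S_xX-S_xX$. Hence the field

$$Q_xX:=X-\chi T_xX-[E_x,S_xX]+p\,S_xX$$

vanishes on $2U$. We put

$$b_i(X)_x:=\beta_x(Q_xX)-c(E_x,S_xX)_x .$$

Apply (2.2) with $K=M\setminus2U$ and $W=M\setminus\overline U$. It shows that the first term is $-\sum_kc(Y_k,P_kQ_xX)_x$, with $Y_k$ and $P_k$ independent of $x$ and $X$. Since $c$ is continuous and bilinear, $b_i(X)$ is smooth on $U$ and depends continuously on $X$.

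Finally, let $X\in I_x$. Then $T_xX=0$ and $S_xX\in I_x$. As $(\mathcal L_{E_x}\omega)_x=p\,\omega_x$ for every $p$-form $\omega$, formula (2.3) yields

$$c(E_x,S_xX)_x=\beta_x\big(p\,S_xX-[E_x,S_xX]\big)=\beta_x(Q_xX-X).$$

This is (2.4). ∎

Together with Lemma II.1(b), this proves:

**Corollary II.4.** *The map $H^q_{\rm loc}(\mathcal V_M,\Omega^p_M)\to H^q_c(\mathcal V_M,\Omega^p_M)$ is bijective for $q\le1$. For $q=2$ it is injective, and it is bijective if $N\ge2$.* ∎

## III. Low-degree cohomology with values in forms

It remains to glue the results of Section I over the cover $(U_i)$. In view of Corollary II.4, all cochains in this section are taken to be local.

**Proposition III.1.** *Let $N\ge2$.*

(a) *For $p\ge2$, a local $\Omega^p_M$-valued 2-cocycle which is a coboundary on each $U_i$ is a coboundary.*

(b) *$H^q_c(\mathcal V_M,\Omega^p_M)=0$ whenever $q\le2$ and $q<p$.*

**Proof.** By Lemmas I.1(a) and I.2, $H^q_{\rm loc}(\mathcal V_U,\Omega^p_U)=0$ for $q<p$ and every open subset $U$ of a chart.

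(a) Let $c=\delta b_i$ on $U_i$. Then $b_i-b_j=\delta a_{ij}$ for a unique $p$-form $a_{ij}$ on $U_i\cap U_j$, and uniqueness gives $a_{ij}+a_{jk}=a_{ik}$. The forms $a_i:=\sum_k\rho_ka_{ik}$ satisfy $a_i-a_j=a_{ij}$. So the cochains $b_i-\delta a_i$ glue to a primitive of $c$.

(b) For $q=0$ the assertion is local. For $q=1$ the local primitives are unique, so they glue. For $q=2$ apply (a). ∎

**Proposition III.2.** *Let $N\ge2$, and let $\sigma_1,\sigma_2$ be local $\Omega^2_M$-valued 2-cocycles. Suppose that, in coordinates,*

$$\sigma_1(X,Y)=d\operatorname{Tr}J_X\wedge d\operatorname{Tr}J_Y,\qquad\sigma_2(X,Y)=\operatorname{Tr}(dJ_X\wedge dJ_Y)\tag{3.1}$$

*at every point where the 1-jets of $X$ and $Y$ vanish. Then $[\sigma_1],[\sigma_2]$ is a basis of $H^2_c(\mathcal V_M,\Omega^2_M)$.*

**Proof.** Let $U$ be a coordinate ball, centred at $0$. If $X,Y$ are commuting quadratic fields, then $\delta b(X,Y)_0=0$ for every local $b$. With $E=x_1\partial_1+x_2\partial_2$, the pairs $(x_1^2\partial_1,x_2^2\partial_2)$ and $(x_1E,x_2E)$ commute. On them, $(\sigma_1,\sigma_2)$ takes at $0$ the values

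$$(4,0)\,dx_1\wedge dx_2\qquad\text{and}\qquad(9,3)\,dx_1\wedge dx_2 .$$

So the two classes are linearly independent on every such ball, and hence on $M$. By Lemmas I.1 and I.2, they form a basis of $H^2_{\rm loc}(\mathcal V_U,\Omega^2_U)\cong H^2(L_0,\Lambda^2V^*)$.

A local 2-cocycle $c$ on $M$ is therefore cohomologous on $U_i$ to some $\lambda_i\sigma_1+\mu_i\sigma_2$. Independence on small balls in the overlaps, and the connectedness of $M$, show that $\lambda_i=\lambda$ and $\mu_i=\mu$ do not depend on $i$. Now apply Proposition III.1(a) to $c-\lambda\sigma_1-\mu\sigma_2$. ∎

From now on, $\operatorname{div}\in Z^1_{\rm loc}(\mathcal V_M,\mathcal F_M)$ is the divergence with respect to a smooth positive density. In a chart it differs from $X\mapsto\operatorname{Tr}J_X$ by an exact 1-form.

**Proposition III.3.** *For every $N\geq 1$, the map*

$$H^2_M\oplus H^1_M\to H^2_{\rm loc}(\mathcal V_M,\mathcal F_M),\qquad([\omega],[\eta])\mapsto[\omega+\eta\wedge\operatorname{div}]$$

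*is an isomorphism.*

**Proof.** Call a 1-cochain *elementary* if it equals $\alpha+f\operatorname{div}$ for a 1-form $\alpha$ and a function $f$. Its coboundary is $d\alpha+df\wedge\operatorname{div}$, so the map is well defined. Since $X(x)$ and $(\operatorname{div}X)(x)$ can be prescribed independently, the cochains $\alpha+f\operatorname{div}$ and $\omega+\eta\wedge\operatorname{div}$ determine $\alpha,f$ and $\omega,\eta$. By Lemmas I.1(b) and I.2, every local 1-cocycle on an open subset of a chart is elementary, and every local 2-cocycle on $U_i$ is a coboundary.

Given a local 2-cocycle $c$, write $c=\delta b_i$ on $U_i$ and put $b:=\sum_j\rho_jb_j$. Then $b_i-b=\sum_j\rho_j(b_i-b_j)$ is elementary. So $c-\delta b$ has the form $\omega+\eta\wedge\operatorname{div}$ with $\omega,\eta$ closed, on each $U_i$ and hence on $M$. This proves surjectivity.

Suppose that $\omega+\eta\wedge\operatorname{div}=\delta b$ with $\omega,\eta$ closed. On $U_i$ the left side has an elementary primitive, which differs from $b$ by a cocycle. So $b$ is elementary on each $U_i$, and hence on $M$. Therefore $\omega$ and $\eta$ are exact. ∎

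## IV. Passing to the quotient by exact forms

For a form $\omega$, put $\omega^{(k)}(X_1,\dots,X_k):=i_{X_k}\cdots i_{X_1}\omega$, and let $\omega^{[k]}$ be this cochain taken modulo exact forms. Then (cf. [Ne06])

$$\delta\omega^{(k)}=(d\omega)^{(k+1)}+(-1)^k\,d\circ\omega^{(k+1)}.\tag{4.1}$$

For $k=0$ this is Cartan's formula. It follows for all $k$ by induction, since inserting $X$ into $\delta\omega^{(k)}$ gives $(\mathcal L_X\omega)^{(k)}-\delta\big((i_X\omega)^{(k-1)}\big)$. In particular $\delta\omega^{[k]}=(d\omega)^{[k+1]}$, so that $[\omega]\mapsto[\omega^{[2]}]$ is well defined on de Rham cohomology.

**Proposition IV.1.** *For $N\ge2$ and $p\ge1$, the following sequence is exact:*

$$0\longrightarrow H^{p+2}_M\xrightarrow{\ [\omega]\mapsto[\omega^{[2]}]\ }H^2_c(\mathcal V_M,\overline\Omega^p_M)\xrightarrow{\ d_*\ }H^2_c(\mathcal V_M,\Omega^{p+1}_M).$$

**Proof.** We use Proposition III.1(b) in degrees $0$ and $1$. For closed $\omega$, formula (4.1) gives

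$$\delta\omega=d\circ\omega^{(1)},\qquad\delta\omega^{(1)}=-d\circ\omega^{[2]}.$$

In particular, the composition of the two maps is zero.

Suppose that $\omega^{[2]}=\delta a$. Then $\omega^{(1)}+d\circ a$ is an $\Omega^{p+1}_M$-valued 1-cocycle, so it equals $\delta\eta$ for some form $\eta$. Applying $d$ gives $\delta\omega=\delta(d\eta)$, whence $\omega=d\eta$. This proves injectivity.

Now let $c$ be a cocycle with $d\circ c=-\delta b$. Then $d\circ b$ is an $\Omega^{p+2}_M$-valued 1-cocycle, so $d\circ b=\delta\omega$ for some form $\omega$. From $\delta(d\omega)=0$ we get $d\omega=0$. Replacing $(c,b)$ by $(c-\omega^{[2]},b-\omega^{(1)})$, we may assume that the values of $b$ are closed. Then

$$b([X,Y])=\mathcal L_Xb(Y)-\mathcal L_Yb(X)+d\big(c(X,Y)\big)$$

is exact. As $\mathcal V_M$ is perfect, all values of $b$ are exact.

Exact forms are closed subspaces by de Rham's theorem. Thus $d\colon\overline\Omega^p_M\to d\Omega^p_M$ is a surjection of Fréchet spaces with finite-dimensional kernel $H^p_M$, and it has a continuous linear section. So $b=d\circ a$ with $a$ continuous. The cocycle $c+\delta a$ takes values in the trivial module $H^p_M$, and it is a coboundary by Proposition II.2. ∎

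For $p=1$ we also need the two explicit cocycles. As in [BN08], they come from *crossed homomorphisms*, that is, linear maps $\theta\colon\mathcal V_M\to C^\infty(M,\mathfrak{gl}_n(\mathbb R))$ with

$$\theta_{[X,Y]}=X.\theta_Y-Y.\theta_X+[\theta_X,\theta_Y].$$

**Lemma IV.2.** *If $\theta$ is a crossed homomorphism, then $\tau(X,Y):=[\operatorname{Tr}(\theta_X\,d\theta_Y)]$ is an $\overline\Omega^1_M$-valued 2-cocycle.*

**Proof.** The pairing $\langle f,g\rangle:=[\operatorname{Tr}(f\,dg)]$ is skew-symmetric and $\mathcal V_M$-equivariant. Hence

$$\delta\tau(X,Y,Z)=\sum_{\rm cyc}\langle X.\theta_Y-Y.\theta_X-\theta_{[X,Y]},\theta_Z\rangle=-\sum_{\rm cyc}\langle[\theta_X,\theta_Y],\theta_Z\rangle=-\big[d\operatorname{Tr}([\theta_X,\theta_Y]\theta_Z)\big]=0.\qquad\blacksquare$$

Let $\kappa\in\Omega^1(M,\mathbb R^N)$ be a trivialization of $TM$, and define $\theta$ by $\mathcal L_X\kappa=-\theta_X\kappa$. The relation $\mathcal L_{[X,Y]}=[\mathcal L_X,\mathcal L_Y]$ shows that $\theta$ is a crossed homomorphism, and hence so is $\operatorname{Tr}\theta$. We obtain the continuous cocycles

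$$\tau_1(X,Y):=[\operatorname{Tr}\theta_X\;d\operatorname{Tr}\theta_Y],\qquad\tau_2(X,Y):=[\operatorname{Tr}(\theta_X\,d\theta_Y)].$$

Up to non-zero factors, these are the cocycles $\overline\Psi_1\wedge\Psi_1$ and $\overline\Psi_2$ of [BN08].

**Theorem IV.3** (Billig–Neeb). *Let $M$ be a compact connected parallelizable manifold of dimension $N\ge2$.*

(a) *The map $([\omega],[\eta])\mapsto[\omega+\eta\wedge\operatorname{Tr}\theta]$ is an isomorphism $H^2_M\oplus H^1_M\to H^2_c(\mathcal V_M,\mathcal F_M)$.*

(b) *$H^2_c(\mathcal V_M,\overline\Omega^1_M)=H^3_M\oplus\mathbb R[\tau_1]\oplus\mathbb R[\tau_2]\cong H^3_M\oplus\mathbb R^2$, where $H^3_M$ is embedded by $[\omega]\mapsto[\omega^{[2]}]$.*

(c) *For $p\ge2$, the map $[\omega]\mapsto[\omega^{[2]}]$ is an isomorphism $H^{p+2}_M\to H^2_c(\mathcal V_M,\overline\Omega^p_M)$.*

**Proof.** (a) We have $\operatorname{Tr}\theta=-\operatorname{div}$ for the density $|\kappa_1\wedge\dots\wedge\kappa_N|$. Apply Proposition III.3 and Corollary II.4.

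(b) In a chart, write $\kappa=g\,dx$ with a $\mathrm{GL}_N(\mathbb R)$-valued function $g$. Then $\theta_X=-(X.g)g^{-1}-gJ_Xg^{-1}$. Where the 1-jet of $X$ vanishes, this gives $d\theta_X=-g\,(dJ_X)\,g^{-1}$. So $d\circ\tau_1$ and $d\circ\tau_2$ satisfy (3.1), and their classes form a basis of $H^2_c(\mathcal V_M,\Omega^2_M)$. The assertion follows from Proposition IV.1.

(c) The last term in Proposition IV.1 vanishes by Proposition III.1(b). ∎

### The circle

For $N=1$ the result is classical, and [BN08] quotes it from the literature. It also follows from the arguments above. Here $\overline\Omega^1_{\mathbb S^1}\cong\mathbb R$, and $\overline\Omega^p_{\mathbb S^1}=0$ for $p\ge2$. Let $\nu(f\partial,g\partial):=\int f'''g\,dx$ be the Virasoro cocycle.

**Proposition IV.4.** *The space $H^2_c(\mathcal V_{\mathbb S^1},\mathbb R)$ has basis $[\nu]$, and $H^2_c(\mathcal V_{\mathbb S^1},\mathcal F_{\mathbb S^1})$ has basis $[\nu],[dx\wedge\operatorname{div}]$.*

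**Proof.** Follow the proof of Proposition II.2 for connected $W\subseteq\mathbb S^1$. Now $A=V^*\otimes V^*$ has no invariants, and the only contraction in degree one is $f\partial\mapsto f'''(0)\,dx^2$. By Lemma I.2, on each interval

$$D(f\partial)=\lambda f'''\,dx^2+\mathcal L_{f\partial}\beta$$

with a constant $\lambda$. The last term has order at most one in $f$, so $\lambda$ and $\beta$ are unique and glue. Thus every continuous real 2-cocycle on $\mathcal V_c(W)$ is cohomologous to a unique multiple of $\nu$. For $W=\mathbb S^1$ this is the first assertion.

Let $c$ be a continuous $\mathcal F_{\mathbb S^1}$-valued 2-cocycle. On $I_x$, the cocycle $c(\cdot,\cdot)_x$ is cohomologous to $\lambda(x)\nu$ for a unique $\lambda(x)$. We claim that $\lambda$ is constant. Let $W$ be a short interval. On $\mathcal V_c(W)$, the cocycle $\nu$ does not factor linearly through the bracket, since a primitive would be continuous by Lemma II.1(a). So there are $X_k,Y_k\in\mathcal V_c(W)$ with

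$$\sum_k[X_k,Y_k]=0\qquad\text{and}\qquad\sum_k\nu(X_k,Y_k)=1.$$

Outside $\overline W$ we then have $\lambda=\sum_kc(X_k,Y_k)$. For $Z$ supported there, the cocycle identity gives $Z.\lambda=\sum_kc([X_k,Y_k],Z)=0$. Varying $W$ proves the claim.

Now $c-\lambda\nu$ satisfies (2.1), so it is cohomologous to a local cocycle by Theorem II.3. Since $\lambda$ vanishes for coboundaries and for local cocycles, $H^2_c=\mathbb R[\nu]\oplus H^2_{\rm loc}$ with $[\nu]\neq0$. Proposition III.3 completes the proof. ∎

## Appendix A. Manifolds which are not parallelizable

Parts (a) and (c) of Theorem IV.3 have been proved for all compact connected $M$ with $N\geq2$, with $\operatorname{div}$ in place of $\operatorname{Tr}\theta$. In part (b) an obstruction appears, the same one that Bressler found for Courant extensions [Br05]. We use Koszul's cocycle $X\mapsto\mathcal L_X\nabla$ [Ko74] and a transgression of Chern–Simons type.

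**Theorem A.1.** *Let $M$ be compact and connected, with $N\ge2$. Then $H^2_c(\mathcal V_M,\overline\Omega^1_M)$ is isomorphic to $H^3_M\oplus\mathbb R^2$ if the real Pontrjagin class $p_1(M)\in H^4_M$ vanishes, and to $H^3_M\oplus\mathbb R$ otherwise.*

**Proof.** Let $\nabla$ be a connection on $TM$ with curvature $R$, and write $\nabla$ also for the covariant exterior derivative. The form $\pi:=\frac12\operatorname{Tr}(R\wedge R)$ represents a non-zero constant times $p_1(M)$. Consider the $\operatorname{End}(TM)$-valued forms

$$m_X:=\nabla_X-\mathcal L_X,\qquad r_X:=i_XR,\qquad\zeta_X:=[\mathcal L_X,\nabla].$$

Then $\zeta$ is a 1-cocycle. From $\mathcal L_X=\nabla i_X+i_X\nabla-m_X$ and $\nabla^2=R$ we get

$$\zeta_X=r_X+\nabla m_X,\qquad\nabla\zeta_X=\mathcal L_XR,\qquad\nabla r_X=\mathcal L_XR+[m_X,R],\qquad R(X,Y)=\delta m(X,Y)+[m_X,m_Y].\tag{A.1}$$

Where the 1-jet of $X$ vanishes, $\zeta_X=dJ_X$. By Proposition III.2, the cocycles

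$$\sigma_1(X,Y):=d\operatorname{div}X\wedge d\operatorname{div}Y,\qquad\sigma_2(X,Y):=\operatorname{Tr}(\zeta_X\wedge\zeta_Y)$$

give a basis of $H^2_c(\mathcal V_M,\Omega^2_M)$. Lemma IV.2, applied to $\operatorname{div}$, shows that $[\sigma_1]\in\operatorname{im}d_*$. By Proposition IV.1, it remains to prove that $[\sigma_2]\in\operatorname{im}d_*$ if and only if $\pi$ is exact.

Suppose that $\sigma_2=d\circ c+\delta b$. By (A.1) and the Bianchi identity, $s(X):=\operatorname{Tr}(R\wedge\zeta_X)$ satisfies $\delta s=d\circ\sigma_2$ and $d\circ s=\delta\pi$. So $s-d\circ b$ is a 1-cocycle, and it equals some $\delta\eta$ by Proposition III.1(b). Applying $d$ gives $\delta\pi=\delta(d\eta)$, whence $\pi=d\eta$.

Conversely, suppose that $\pi=d\eta$. Put

$$u(X,Y):=\tfrac12\operatorname{Tr}\big(m_X(\zeta_Y+r_Y)-m_Y(\zeta_X+r_X)\big),\qquad v(X):=\operatorname{Tr}(m_XR).$$

By (A.1),

$$
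\begin{aligned}
d\big(u(X,Y)\big)&=\sigma_2(X,Y)+\operatorname{Tr}\big(-r_X\wedge r_Y+m_X\mathcal L_YR-m_Y\mathcal L_XR+[m_X,m_Y]R\big),\\
\delta v(X,Y)&=\operatorname{Tr}\big(R(X,Y)R-m_X\mathcal L_YR+m_Y\mathcal L_XR-[m_X,m_Y]R\big).
\end{aligned}
$$

Since $\pi^{(2)}(X,Y)=\operatorname{Tr}(R(X,Y)R-r_X\wedge r_Y)$, adding these gives $d\circ u+\delta v=\sigma_2+\pi^{(2)}$. By (4.1), the local cochain $w:=u-\eta^{(2)}$ thus satisfies

$$d\circ w=\sigma_2+\delta(\eta^{(1)}-v).$$

In particular, the values of $\delta w$ are closed 1-forms. Each form $\delta w(\rho_iX,Y,Z)$ has compact support in the ball $U_i$. Since $N\ge2$, it is the differential of a function with compact support in $U_i$. So $w$ is a cocycle modulo exact forms, and $d_*[w]=[\sigma_2]$. ∎
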